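\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts,latexsym,hyperref,enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title{The existence of Neumaier graphs with prescribed parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Neumaier graph with parameters $(v,k,\lambda;e,s)$ is a non-complete $k$-regular graph on $v$ vertices, with every edge in $\lambda$ triangles, that has a clique of size $s$ in which each outside vertex has exactly $e \geq 1$ neighbours. We prove a general existence theorem for these graphs. For fixed $e$ and large $s$, the elementary counting and divisibility conditions on the parameters are sufficient whenever $v$ lies between $s^2(\log s)^K$ and a superpolynomial function of $s$. The graphs obtained are not strongly regular, and the lower limit is optimal up to the logarithmic factor. In particular, almost all feasible parameter sets with $e=1$ belong to strictly Neumaier graphs. For $e=1$ we also show that some upper limit is necessary, and that an essential improvement of ours would improve the Behrend-type bound in the Ruzsa--Szemer\'edi problem.
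\end{abstract}

\section{Introduction} \label{sec1}

A $k$-regular graph on $v$ vertices, $k \geq 1$, is {\em edge-regular} with parameters $(v,k,\lambda)$ if each of its edges lies in exactly $\lambda$ triangles. A clique is {\em regular} with {\em nexus} $e \geq 1$ if each vertex outside it has exactly $e$ neighbours in it. A non-complete edge-regular graph containing a regular clique of size $s$ is a {\em Neumaier graph} with parameters $(v,k,\lambda;e,s)$. It is {\em strictly Neumaier} if it is not strongly regular.

Neumaier \cite{Ne} asked in 1981 whether strictly Neumaier graphs exist, and Greaves and Koolen \cite{GK1,GK2} found the first ones. Further families of nexus 1 were constructed in \cite{ACDKZ,EGKM}, and \cite{ACDKV} derives several old and new families from finite rings. Families of larger nexus appear in \cite{EGP,EGRZ,GT1}, where \cite{GT1} contains the first examples whose nexus is not a power of 2. Four distinct eigenvalues are impossible \cite{ADDK}. De Bruyn, Evans, Goryainov and Koolen \cite{DEGK} obtained examples with five, which also settled the parameter set $(48,14,2;1,4)$, and Greaves and Tan \cite{GT2} then gave an infinite family with five eigenvalues.

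Behind much of this work lies the problem of deciding which parameter sets occur. Double counting (see \cite[Section 2]{ACDKZ}) shows that every Neumaier graph satisfies
\begin{equation} \label{eq1}
s(k-s+1)=(v-s)e, \qquad s(s-1)(\lambda-s+2)=(v-s)e(e-1),
\end{equation}
\begin{equation} \label{eq2}
2 \mid vk, \qquad 2 \mid k\lambda, \qquad 6 \mid vk\lambda.
\end{equation}
We call a tuple of positive integers {\em admissible} if it satisfies (\ref{eq1}) and (\ref{eq2}). For instance, every $v>s$ with $v \equiv s \pmod{6s(s-1)}$ gives an admissible tuple, for all $e \geq 1$ and $s \geq 3$. Small parameter sets have been tabulated and studied one at a time \cite{ACDKZ,ADZ,EGP}, while the known infinite families rest on objects such as cyclotomic numbers, quadratic forms, antipodal covers and Hadamard matrices. To our knowledge, there was no general sufficiency result for any value of the nexus. We prove the following analogue of Wilson's existence theorem for designs.

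\begin{theorem} \label{main}
For every integer $e \geq 1$ there are positive constants $K$, $\gamma$ and $s_0$ with the following property. If $(v,k,\lambda;e,s)$ is admissible, $s \geq s_0$ and
\[ s^2 (\log s)^K \leq v \leq \begin{cases} s^{\gamma \log s} & \text{if } e=1, \\ \exp(s^\gamma) & \text{if } e \geq 2, \end{cases} \]
then there is a strictly Neumaier graph of diameter $3$ with parameters $(v,k,\lambda;e,s)$.
\end{theorem}

Every Neumaier graph has $v \geq s^2/e^2$ (see Section \ref{sec6}), so only the logarithmic factor in the lower limit could be improved. The upper limit shows that, for every nexus, the order is not bounded by any polynomial in the clique size. By contrast, a generalized quadrangle with lines of size $s \geq 3$ has fewer than $s^4$ points, by Higman's inequality \cite{PT}. For nexus 1, which is the case studied most, the theorem solves the existence problem for almost all parameter sets.

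\begin{corollary} \label{cor}
Among the admissible tuples $(v,k,\lambda;1,s)$ with $s^2 \leq v \leq x$, all but a proportion $O(1/\sqrt{\log x})$ are the parameters of a strictly Neumaier graph.
\end{corollary}

As in \cite{DEGK,EGKM,GK2}, we glue smaller graphs together while controlling the triangles that arise. Our pieces are however not regular, and they exist for every $\lambda$. We use Wilson's theorem \cite{Wi} for the neighbourhoods in the clique, a routing theorem of Bene\v{s} \cite{Ben}, and a packing theorem of Sauer and Spencer \cite{SS}. Most of the edges come from a weighted version of the construction of Ruzsa and Szemer\'edi \cite{RS}, which is based on Behrend's progression-free sets \cite{Beh}.

Section \ref{sec2} contains some operations that change the numbers of triangles on edges in a prescribed way. In Section \ref{sec3}, we fix the edges that meet the clique and partition the other vertices into cells. In Section \ref{sec4}, we extend this to a graph with every edge in $\lambda$ triangles, which has too many vertices and too few edges. Both defects are repaired in Section \ref{sec5}. In Section \ref{sec6}, we prove Corollary \ref{cor} and discuss the limits on $v$.

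\section{Some auxiliary constructions} \label{sec2}

Fix an integer $\lambda \geq 2$. The {\em load} of an edge is the number of triangles containing it, and an edge of load $\lambda$ is {\em saturated}. We write $\Sigma f$ for the sum of the values of a function $f$, and $1_S$ for the characteristic function of a set $S$.

\begin{lemma} \label{pentagon}
Let $Y$ be the disjoint union of finite sets $Y_i$, $i \in \mathbb{Z}_5$, let $d: Y \to \{0,\ldots,\lambda\}$, and let $\sigma_i$ be the sum of $d$ over $Y_i$. Let some pairs be declared forbidden, each element of $Y$ being in at most $\varphi$ of them. Suppose that $\Sigma d$ is even and that $\sigma \leq \sigma_i \leq \frac{5}{4}\sigma$ for all $i$, where $\sigma > 8\lambda(\lambda+\varphi)$. Then there is a graph on $Y$ with degree function $d$ in which no edge is forbidden and every edge joins some $Y_i$ to $Y_{i+1}$. Such a graph is triangle-free.
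\end{lemma}
\begin{proof}
The integers $n_i := \frac12(\sigma_i+\sigma_{i+1}-\sigma_{i+2}+\sigma_{i+3}-\sigma_{i+4})$ satisfy $n_{i-1}+n_i=\sigma_i$ and $n_i \geq \sigma/4 > 2\lambda(\lambda+\varphi)$. So there is a multigraph with degree function $d$ that has $n_i$ edges between $Y_i$ and $Y_{i+1}$ for each $i$. Choose one in which as few edges as possible must be deleted to leave a simple graph without forbidden edges.

Suppose $uw$ is forbidden or repeated, with $u \in Y_i$ and $w \in Y_{i+1}$. At most $2(\lambda+\varphi)$ vertices form an edge or a forbidden pair with $u$ or $w$, and they meet at most $2\lambda(\lambda+\varphi)$ edges. Hence some edge $u'w'$ with $u' \in Y_i$ and $w' \in Y_{i+1}$ avoids them. Replacing $uw$ and $u'w'$ by $uw'$ and $u'w$ contradicts our choice.
\end{proof}

Suppose $S$ and $Z$ are disjoint independent sets of a graph, with $|S|=\lambda$ and every vertex of $S$ adjacent to every vertex of $Z$. We allow $Z=\emptyset$. Let $w: Z \to \{0,\ldots,\lambda\}$. To {\em attach a cone $(S,Z,w)$ of size $y$} means to add
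\begin{itemize}
\item a set $Y$ of $y$ new vertices, each joined to all of $S$;
\item a triangle-free graph $B$ on $Y \cup Z$, without edges inside $Z$, in which the vertices of $Y$ have degree $\lambda$ and each $z \in Z$ has degree $w(z)$.
\end{itemize}

\begin{lemma} \label{cone}
If $y \geq 50(\lambda+|Z|)$ and $\lambda y+\Sigma w$ is even, then a cone $(S,Z,w)$ of size $y$ can be attached, with $Y$ a union of five independent sets. It has the following effect.
\begin{enumerate}
\item[$(i)$] The new edges are saturated. The load of $az$ increases by $w(z)$ for all $a \in S$ and $z \in Z$, and no other load changes.
\item[$(ii)$] The number of triangles increases by a multiple of $\lambda$, and the sum of all degrees increases by $3\lambda y+\Sigma w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Split $Y$ into five parts as evenly as possible, add $Z$ to one part, and apply Lemma \ref{pentagon} with $\varphi=0$ and $\sigma=\lambda\lfloor y/5 \rfloor$. Since $S$ and $Z$ are independent and $B$ is triangle-free, the new triangles are exactly those formed by a vertex of $S$ and an edge of $B$. Both claims follow.
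\end{proof}

If no size is specified, we take the least $y$ allowed by Lemma \ref{cone}. It exists whenever $\lambda$ is odd or $\Sigma w$ is even.

Now let $Z$ be an independent set of common neighbours of two vertices $z$ and $z'$. Let $0 \leq \ell \leq \lambda$, where $\ell|Z|$ is even if $\lambda$ is even. An {\em $\ell$-transfer on $Z$ from $z$ to $z'$} consists of adding a set $A$ of $\lambda-1$ new vertices, each joined to all of $Z$, and attaching the cones $(A \cup \{z\},Z,\lambda-\ell)$ and $(A \cup \{z'\},Z,\ell)$. Lemma \ref{cone} gives the following.
\begin{quote}
An $\ell$-transfer raises the load of $zx$ by $\lambda-\ell$ and the load of $z'x$ by $\ell$, for every $x \in Z$. No other load changes, all new edges are saturated, and the number of triangles is unchanged modulo $\lambda$.
\end{quote}
Neither cones nor transfers add edges between existing vertices.

Part $(i)$ of the next lemma is McNaughton's wrap-around rule \cite{McN}.

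\begin{lemma} \label{binary}
Let $f$ be a nonnegative integer function on a finite set $X$ with $\lambda \mid \Sigma f$.
\begin{enumerate}
\item[$(i)$] If $\max f \leq D := \Sigma f/\lambda$, then $f=1_{S_1}+\cdots+1_{S_D}$ for some $\lambda$-subsets $S_i$ of $X$.
\item[$(ii)$] If $R \geq 1$, $\max f \leq R$, and $f \geq R/2$ on a set $X^\ast$ of size $10\lambda$, then $f=\sum_i w_i 1_{S_i}$ for some positive integers $w_i$ and $\lambda$-subsets $S_i$ such that every element of $X$ lies in at most $3\log_2 R+20$ of the $S_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Make a list in which each $x$ occupies $f(x)$ consecutive positions, and let $S_i$ consist of the entries whose position is congruent to $i$ modulo $D$.

\medskip (ii) Put $R_j := R/2^j$ and $f_0:=f$. We construct nonnegative integer functions $f_j \leq R_j$ with $\lambda \mid \Sigma f_j$ and $f_j \geq R_j/2-3$ on $X^\ast$. Suppose $R_j \geq 20$, and let $I$ be the set where $f_j$ is odd. As $|I| \equiv \Sigma f_j \pmod 2$, there is a subset $I' \subseteq X^\ast$ with $2\lambda \leq |I'| < 3\lambda$ and $|I|+2|I'| \equiv \Sigma f_j \pmod{2\lambda}$. Then $g_j := 1_I+2 \cdot 1_{I'}$ satisfies $g_j \leq 3$ and the hypothesis of (i), and $f_{j+1}:=(f_j-g_j)/2$ has the required properties.

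Stop at the first $j$ with $R_j<20$. If $j=0$, then $\Sigma f_j \geq 5\lambda R$. Otherwise $R_j \geq 10$, so $f_j \geq 2$ on $X^\ast$ and $\Sigma f_j \geq 20\lambda$. In both cases (i) applies to $f_j$. The claim follows from $f=2^jf_j+\sum_{i<j}2^ig_i$.
\end{proof}

A {\em star} consists of a vertex $z$, its {\em centre}, and an independent set $X$ of neighbours of $z$, its {\em leaves}. Its edges are the edges $zx$, $x \in X$.

\begin{lemma} \label{star}
Consider a star with $O(\lambda)$ leaves in which the edge $zx$ has load $\lambda-f(x) \leq \lambda$, and in which at least $10\lambda$ edges have load $0$. Suppose that $\lambda \mid \Sigma f$ and, if $\lambda$ is even, that $f$ takes even values and $2\lambda \mid \Sigma f$. Then all edges of the star can be saturated by attaching $O(\log \lambda)$ cones $(S_i,\{z\},w_i)$, where the $S_i$ consist of leaves and $\sum_i w_i=\Sigma f/\lambda$.
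\end{lemma}
\begin{proof}
Apply Lemma \ref{binary}$(ii)$ to $f$ if $\lambda$ is odd, and to $f/2$ if $\lambda$ is even. This gives $f=\sum_i w_i1_{S_i}$ with $O(\log\lambda)$ terms, where $w_i \leq \lambda$ and $w_i$ is even if $\lambda$ is even. Now use Lemma \ref{cone}.
\end{proof}

Bene\v{s} \cite{Ben} proved that every permutation of $\{0,1\}^h$ can be written as $\pi_{2h-1} \circ \cdots \circ \pi_1$, where $\pi_i$ is a permutation that changes only the coordinate $\min(i,2h-i)$. We need the following consequence.

\begin{lemma} \label{benes}
Let $h \geq 1$, and let $\mathcal{P}$ and $\mathcal{P}'$ be partitions of a set, each with at most $2^h$ parts of size at most $\kappa$. Then there is a sequence $\mathcal{P}=\mathcal{P}_0,\ldots,\mathcal{P}_{2h-1}=\mathcal{P}'$ of such partitions in which every part meets at most two parts of the preceding partition and at most two parts of the next one.
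\end{lemma}
\begin{proof}
After adding dummy elements, both partitions have $2^h$ parts of size $\kappa$, which we index by $\{0,1\}^h$. By K\H{o}nig's edge colouring theorem, the set is a disjoint union of $\kappa$ common transversals. Each transversal defines a permutation of $\{0,1\}^h$, which we factorize as above. Its element in part $u$ of $\mathcal{P}$ is put into part $\pi_i \circ \cdots \circ \pi_1(u)$ of $\mathcal{P}_i$.
\end{proof}

\section{A partition of the vertices outside the clique} \label{sec3}

In Sections \ref{sec3}--\ref{sec5}, the nexus $e$ is fixed and $(v,k,\lambda;e,s)$ is an admissible tuple with $v>s$ and $s$ sufficiently large. Implied constants depend only on $e$, and $o(1)$ and $\sim$ refer to $s \to \infty$, uniformly in the other parameters. Let $C$ be a set of $s$ {\em points}. By (\ref{eq1}), we have $(e-1)(k-s+1)=(s-1)(\lambda-s+2)$, and hence by (\ref{eq2})
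\begin{equation} \label{eq3}
(k-s+1)(\lambda-e+1)=k\lambda-(s-1)(2\lambda-s+2) \equiv 0 \pmod 2.
\end{equation}

We use two cases of Wilson's theorem \cite{Wi}.
\begin{itemize}
\item For fixed $e \geq 2$ and $\mu$, there is a $2$-$(n,e,\mu)$ design, possibly with repeated blocks, for all large $n$ with $(e-1) \mid \mu(n-1)$ and $e(e-1) \mid \mu n(n-1)$.
\item For a fixed set $\mathcal{N}_0$ of integers greater than 1, there is a linear space on $n$ points with line sizes in $\mathcal{N}_0$ for all large $n$ such that $\gcd\{j-1 : j \in \mathcal{N}_0\}$ divides $n-1$ and $\gcd\{j(j-1) : j \in \mathcal{N}_0\}$ divides $n(n-1)$.
\end{itemize}

A {\em pattern} $U$ is a list of $e$-subsets of $C$ such that every point of their union, the {\em support} of $U$, lies in the same number $r_U$ of them, and $r_U(\lambda-e+1)$ is even.

\begin{lemma} \label{patterns}
There are a constant $t=t(e)$, an integer $m=\Omega((v-s)/s^2)$ and a family of patterns of length $O(1)$ with the following properties. The supports have size at most $t$, and any two share at most one point. If every pattern is taken $m$ times, we obtain a list of $v-s$ sets in which every point lies in $k-s+1$ sets and every pair of points lies in $\lambda-s+2$ sets.
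\end{lemma}
\begin{proof}
If $e=1$, let $t:=1$, and let $\mu$ be 1 or 2 according as $\lambda$ is even or odd. For each $c \in C$, take the pattern consisting of $\mu$ copies of $\{c\}$. The number $m:=(k-s+1)/\mu$ is an integer by (\ref{eq3}), and the claims follow from (\ref{eq1}).

Suppose $e \geq 2$, and let $\mu$ be the least positive integer for which
\[ \frac{\mu(s-1)}{e-1}, \qquad \frac{\mu s(s-1)}{e(e-1)}, \qquad \frac{\mu(s-1)(\lambda-e+1)}{2(e-1)} \]
are integers. Then $\mu$ divides $2e(e-1)$. By (\ref{eq1}) and (\ref{eq3}), it also divides $\lambda-s+2$, and we put $m:=(\lambda-s+2)/\mu$. Let $\mathcal{N}$ be the set of all $n>e$ for which there is a $2$-$(n,e,\mu)$ design whose replication number $r$ makes $r(\lambda-e+1)$ even. This set depends only on $e$, $\mu$ and the parity of $\lambda$, so there are $O(1)$ possibilities for it. By Wilson's theorem, $s \in \mathcal{N}$.

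Fix a finite subset $\mathcal{N}_0$ of $\mathcal{N}$ that has the same two greatest common divisors as $\mathcal{N}$. As $s \in \mathcal{N}$, the set $C$ carries a linear space with line sizes in $\mathcal{N}_0$. On each line, take a $2$-design with block size $e$ and index $\mu$ as a pattern. Let $t$ be the largest number in any of the possible sets $\mathcal{N}_0$. The required counts follow from (\ref{eq1}).
\end{proof}

We now put $K:=14t+1$, let $\gamma \leq 1/(1000t)$ be a sufficiently small positive constant, and assume that $v$ lies in the range of Theorem \ref{main}. Put
\[ L:=\lceil \log_2 v \rceil, \qquad Q:=L^7, \qquad M:=5Q^t. \]
Then $m \to \infty$ and
\begin{equation} \label{eq4}
M \leq s^{1/100}, \qquad k \sim ev/s, \qquad \lambda M=o(k), \qquad \log(k/\lambda) \leq \gamma(\log s)^2.
\end{equation}
Indeed, the first estimate follows from $L \leq 2s^\gamma$. Treating the cases $v \leq s^3$ and $v>s^3$ separately, we find $v \geq M^2s^2$. By (\ref{eq1}), this gives $k \sim ev/s$ and $\lambda/k=O(s^2/v+1/s)=O(M^{-2})$. For the last estimate, use $k \leq v$ if $e=1$, and $k \leq (s-1)\lambda$ if $e \geq 2$.

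Take $m$ copies of each pattern and call them {\em units}. Each set in each unit is regarded as a vertex $x$, and the set itself is called the {\em type} $T_x$ of $x$. Let $V$ be the set of these $v-s$ vertices. Our graph will have vertex set $C \cup V$.

Give each point of $C$ one of $Q$ colours. For each pattern, place the points of its support in distinct {\em slots} from $\{1,\ldots,t\}$, and give each unused slot a colour. The colours in the $t$ slots form the {\em word} of the pattern and of its units. Distribute the $m$ units of each pattern as evenly as possible over five {\em layers}, indexed by $\mathbb{Z}_5$. A {\em cell} is the set of all vertices in the units with a given word and a given layer. So there are $M$ cells.

Suppose the $j$-th letter of the word of a cell $X$ is the colour of $c \in C$. Then $V(c,j,X)$ denotes the set of all $x \in X$ such that $c \in T_x$ and $c$ occupies slot $j$ in the unit of $x$. For fixed $c$, these sets partition $\{x \in V : c \in T_x\}$.

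\begin{lemma} \label{cells}
The colours and slots can be chosen so that $|V(c,j,X)| \sim kQ/(tM)$ for all the sets just defined, and $|X| \sim v/M$ for all cells $X$.
\end{lemma}
\begin{proof}
Make all choices uniformly and independently. Fix $c$ and its colour, a slot $j$, and a word with that colour as its $j$-th letter. Consider the sum of $r_U$ over the patterns $U$ that have this word and have $c$ in slot $j$. Its expectation is $(k-s+1)/(mtQ^{t-1})$, and for $e=1$ it equals its expectation. For $e \geq 2$, the supports through $c$ are disjoint outside $c$. So it is a sum of $\Theta(s)$ independent bounded random variables, with expectation $\Omega(s^{0.99})$. By Hoeffding's inequality \cite{Ho}, it deviates from its expectation by more than $s^{2/3}$ with probability $\exp(-\Omega(s^{1/3}))$. The same bound holds for the number of points of a given colour.

By the union bound, some choice makes all these quantities asymptotic to their expectations. Since each layer contains $(1+o(1))m/5$ units of each pattern, the first claim follows. For the second, we have
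\[ e|X|=\sum_{c,j}|V(c,j,X)| \sim t \cdot \frac{s}{Q} \cdot \frac{kQ}{tM} \sim \frac{ev}{M}. \qedhere \]
\end{proof}

Two cells {\em clash} if their words have a letter in common. A cell clashes with at most $t^2M/Q$ cells. Vertices in cells that do not clash have disjoint types.

\section{A graph in which every edge is saturated} \label{sec4}

We call a graph with vertex set $C \cup V \cup F$, where $F$ is a possibly empty set of extra vertices, {\em good} if
\begin{itemize}
\item $C$ is a clique, and the neighbours of $c \in C$ outside $C$ are the vertices $x \in V$ with $c \in T_x$;
\item every cell is an independent set;
\item every edge is saturated.
\end{itemize}
In a good graph, the points of $C$ have degree $k$.

We will partition $F$ into {\em packets}, by which we mean independent sets that are not larger than the smallest cell. The {\em quotient graph} has the cells and the packets as vertices, two of them being adjacent if some edge joins them.

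\begin{proposition} \label{core}
There is a good graph $\Gamma_1$ with $2|E(\Gamma_1)| \equiv vk \pmod{3\lambda}$ in which all vertices outside $C$ have degree $O(\lambda L)$. Its extra vertices can be partitioned into $O(LM)$ packets so that the quotient graph has maximum degree $O(L)$.
\end{proposition}
\begin{proof}
Start with the clique $C$ and the edges $cx$ with $c \in T_x$. We add vertices and edges in five steps.

\medskip (a) {\em Saturating the edges that meet $C$.} For a unit $U$ with the point $c$ in slot $j$, let $U^j$ be the set of the $r_U$ vertices of $U$ whose type contains $c$. Put $U^j:=\emptyset$ if slot $j$ is unused. For a set $R$ of units, put $R^j:=\bigcup_{U \in R}U^j$.

Fix $c$, $j$ and a word with the colour of $c$ as its $j$-th letter. The five corresponding sets $V(c,j,X)$ are unions of sets $U^j$. By Lemma \ref{cells} and (\ref{eq4}), their sizes are asymptotically equal and their ratios to $\lambda$ tend to infinity. So we can split each of them into the same number of {\em groups}, where a group is a union of sets $U^j$ and has size $(1+o(1))20e\lambda$. Combine these groups into disjoint {\em pieces}, each consisting of one group from every layer. In this way, the neighbours of $c$ in $V$ are partitioned into pieces, which we call the pieces of $c$.

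Let $P$ be a piece of $c$. Declare a pair $x,y \in P$ forbidden if $T_x \cap T_y \neq \{c\}$. Each vertex is in at most $(e-1)\lambda$ forbidden pairs, and $(\lambda-e+1)|P|$ is even by the definition of a pattern. Lemma \ref{pentagon} gives a $(\lambda-e+1)$-regular graph $B_P$ on $P$ whose edges join consecutive layers and are not forbidden. Add the edges of $B_P$, and add a set $A_P$ of $\lambda-1$ new vertices joined to all of $P$. Do this for all pieces.

The cells are independent and $V$ contains no triangle. If $xy$ is an edge in $V$ and $c \in T_x \cap T_y$, then $T_x \cap T_y=\{c\}$ and $xy$ belongs to $B_P$ for a piece $P$ of $c$. No other piece contains both $x$ and $y$. The loads are therefore as follows:
\begin{itemize}
\item $(s-2)+(\lambda-s+2)=\lambda$ for an edge inside $C$;
\item $(e-1)+(\lambda-e+1)=\lambda$ for an edge between $C$ and $V$;
\item $1+(\lambda-1)=\lambda$ for an edge of $B_P$;
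\item $\lambda-e+1$ for an edge between $A_P$ and $P$.
\end{itemize}
Modulo $\lambda$, the number of triangles is $\binom{s}{3}+\binom{s}{2}(\lambda-s+2)=\frac13\binom{s}{2}(3\lambda-2s+4)$. In particular, it is even if $\lambda$ is even.

\medskip (b) {\em Making the remaining loads even.} Let $X$ be a cell. Fix a partition $\mathcal{P}^\ast$ of its units into $O(|X|/\lambda)$ parts with at most $\kappa:=21e\lambda$ units each. For each slot $j$, the groups in $X$ that belong to slot $j$ partition the units that use this slot. Extend this to a partition $\mathcal{P}^j_0$ of all units of $X$ into $O(|X|/\lambda)$ parts with at most $\kappa$ units each. Lemma \ref{benes}, with a common value $2^h=O(|X|/\lambda)$ for all $j$, gives partitions $\mathcal{P}^j_0,\ldots,\mathcal{P}^j_{2h-1}=\mathcal{P}^\ast$.

For $i<2h-1$ and $R \in \mathcal{P}^j_i$, add a vertex $z(j,i,R)$ joined to $R^j$. For $R \in \mathcal{P}^\ast$, add a vertex $z(R)$ joined to all vertices of the units in $R$, and write $z(j,2h-1,R):=z(R)$ for every $j$. This creates no triangles, as $X$ is independent. Now do the following.
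\begin{itemize}
\item For each group $R^j$, where $R \in \mathcal{P}^j_0$, attach a cone $(A_P \cup \{z(j,0,R)\},R^j,e-1)$. Here $P$ is the piece to which the group belongs.
\item For all $R \in \mathcal{P}^j_i$ and $R' \in \mathcal{P}^j_{i+1}$ with $(R \cap R')^j \neq \emptyset$, make an $(e-1)$-transfer on $(R \cap R')^j$ from $z(j,i,R)$ to $z(j,i+1,R')$.
\end{itemize}
The parity conditions hold, since $(e-1)r_U$ is even if $\lambda$ is even. Carry this out for all cells.

The edges between $A_P$ and $P$ are now saturated. So are the edges from $z(j,i,R)$ to $R^j$ with $i<2h-1$, since each has received $e-1$ and then $\lambda-e+1$ triangles. A vertex of a unit $U$ lies in exactly $e$ of the sets $U^j$. Hence the only unsaturated edges are those between the vertices $z(R)$ and $V$, and these have the even load $e(e-1)$.

\medskip (c) {\em Correcting the number of triangles.} Choose $\tau \in \{1,\ldots,\lambda\}$ such that adding $\tau$ triangles makes the number of triangles congruent to $vk\lambda/6$ modulo $\lambda$. If $\lambda$ is even, then so is $vk\lambda/6$, because $2 \mid vk$. In that case $\tau$ is even by the last observation in (a).

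Add three vertices $z_1,z_2,z_3$, the edge $z_1z_2$, and a set $W$ of $\tau$ new vertices joined to $z_1$, $z_2$ and $z_3$. This creates $\tau$ triangles. Make $1$-transfers on $W$ from $z_1$ to $z_3$ and from $z_2$ to $z_3$. All edges added in this step are then saturated, except that $z_1z_2$ has load $\tau$ and the edges from $z_3$ to $W$ have load 2. From now on the number of triangles does not change modulo $\lambda$.

\medskip (d) {\em Saturating the remaining edges.} All unsaturated edges lie in edge-disjoint stars with $O(\lambda)$ leaves, whose centres $z(R)$, $z_3$, $z_1$ are pairwise nonadjacent. If $\lambda$ is even, all loads are even. Order the cells, and list the stars cell by cell, with those centred at $z_3$ and $z_1$ at the end.

Go through the pairs $z,z'$ of consecutive centres in order. For each pair, add a new vertex $u$ joined to $z$ and $z'$, and regard it as a leaf of both stars. Let $\ell \in \{0,\ldots,\lambda-1\}$ be the total load of the star at $z$ modulo $\lambda$, and make an $\ell$-transfer on $\{u\}$ from $z$ to $z'$. If $\lambda$ is even, then $\ell$ is even and all loads stay even. Afterwards, every star except possibly the last has total load divisible by $\lambda$. So does the last one, since the sum of all loads is three times the number of triangles, and $3 \cdot vk\lambda/6=(vk/2)\lambda$.

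Give each star $10\lambda$ or $10\lambda+1$ new leaves of degree 1, so that Lemma \ref{star} applies, and saturate it. The graph is now good.

\medskip (e) {\em Correcting the number of edges.} Let $E$ be the present number of edges. Counting triangles gives $\lambda E/3 \equiv vk\lambda/6 \pmod\lambda$, so $6 \mid vk-2E$. Choose $\alpha$ with $10\lambda \leq \alpha<11\lambda$ and $3\alpha \equiv vk-2E \pmod{3\lambda}$. Then $\alpha$ is even if $\lambda$ is even. Add a disjoint copy of $K_{1,\alpha}$ and saturate it by Lemma \ref{star}, for which $\sum_i w_i=\alpha$. By Lemma \ref{cone}$(ii)$, the sum of all degrees increases by $2\alpha+\alpha$ modulo $3\lambda$. The resulting good graph $\Gamma_1$ therefore satisfies the required congruence.

\medskip It remains to verify the estimates. Every cone and every transfer above has $O(\lambda)$ vertices. Since $h=O(L)$ and $\log\lambda=O(L)$, and by the last property in Lemma \ref{benes}, every vertex takes part in $O(L)$ of them. A vertex outside $C$ has only $O(\lambda+L)$ other neighbours, so its degree is $O(\lambda L)$.

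Let $H$ be the graph on the cells in which two cells are adjacent if they have the same word or are consecutive in the order of (d). It has maximum degree at most 6. Give each vertex outside $C$ a cell as its {\em home}, as follows.
\begin{itemize}
\item A vertex of $V$ has its own cell as home, and $A_P$ gets one of the five cells meeting $P$.
\item The vertices added in (b) get the cell for which they were added. Those added in (c) and (e) get the last cell.
\item The vertices added in (d) get the home of the centre being treated.
\end{itemize}
Adjacent vertices outside $C$ have homes that are equal or adjacent in $H$. Each cell is the home of $O(Lv/M)$ extra vertices, since it accounts for $O(Lv/(M\lambda))$ pieces, transfers and cones.

Finally, $F$ is a union of $O(1)$ independent sets. The new vertices of all cones together form five of them. The others are the union of the sets $A_P$, the union of the sets $A$ used in transfers, the set of all vertices $z(j,i,R)$, the set of connecting vertices $u$, the set of leaves of degree 1 added in (d) and (e), the set $W$, and four single vertices. Hence the extra vertices with a given home can be split into $O(L)$ packets, and the quotient graph has maximum degree $O(L)$.
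\end{proof}

\section{Adjustment of the order and of the degrees} \label{sec5}

We first remove the extra vertices by identifying them with vertices of $V$.

\begin{lemma} \label{identify}
Let $\Gamma$ be a good graph whose set $F$ of extra vertices is partitioned into $O(LM)$ packets. Suppose that in the quotient graph the packets have degree $O(L)$ and the cells have degree $O(L^2)$. Then there is a map $\phi: F \to V$ with fibres of size $O(L)$ such that identifying each $y \in F$ with $\phi(y)$ gives a good graph on $C \cup V$. In this graph, $x \in V$ has degree $\deg_\Gamma(x)+\sum_{\phi(y)=x}\deg_\Gamma(y)$, and the quotient graph has maximum degree $O(L^2)$.
\end{lemma}
\begin{proof}
Identifying two vertices at distance at least 4 creates no loops, multiple edges or triangles. So it preserves all loads and adds the two degrees.

Let $p$ be the number of packets. We merge the packets into cells one at a time, never using a cell that has already received at least $2p/M$ packets. Each cell then receives $O(L)$ packets, so throughout the process the packets have degree $O(L)$ and the cells have degree $O(L^2)$ in the quotient graph. For the next packet $Y$, we exclude
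\begin{itemize}
\item the at most $M/2$ cells that have received at least $2p/M$ packets;
\item the $O(L^5)$ cells within distance 3 of $Y$ in the current quotient graph;
\item the $O(LM/Q)$ cells that clash with a cell adjacent to $Y$.
\end{itemize}
Since $M \geq Q=L^7$, some cell $X$ remains. Identify the vertices of $Y$, one after another, with distinct vertices of $X$.

We check that $y \in Y$ and its partner $x \in X$ are at distance at least 4 when they are identified. The set $X \cup Y$ is independent, so a path from $y$ to $x$ with an inner vertex in this set has length at least 4. Any other path of length at most 3 that avoids $C$ would give a walk of the same length from $Y$ to $X$ in the quotient graph, which is excluded. Extra vertices have no neighbours in $C$, so a path of length at most 3 that meets $C$ has the form $y,u,c,x$ with $u \in V$ and $c \in T_u \cap T_x$. Then $X$ would clash with a cell adjacent to $Y$, which is also excluded.

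The cells remain independent, and the neighbourhoods of the points of $C$ do not change. So the graph remains good.
\end{proof}

Sauer and Spencer \cite{SS} proved that two graphs of order $M$, with maximum degrees $\Delta$ and $\Delta'$, can be placed edge-disjointly on the same vertex set if $2\Delta\Delta'<M$. We apply this with the tenth power of a cycle.
\begin{quote}
$(\ast)$ Given a graph on the cells with maximum degree $o(M)$, the cells can be ordered cyclically so that adjacent cells are at cyclic distance more than 10.
\end{quote}

\begin{proposition} \label{residues}
There is a good graph $\Gamma_3$ on $C \cup V$ whose quotient graph has maximum degree $O(L^2)$, such that the numbers $J(x):=(k-\deg(x))/(2\lambda)$, $x \in V$, are integers with $J(x) \sim k/(2\lambda)$ and $3\lambda \mid \Sigma J$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{identify} to $\Gamma_1$. This gives a good graph $\Gamma_2$ on $C \cup V$ in which the vertices of $V$ have degree $O(\lambda L^2)$. Put $\rho(x):=k-\deg_{\Gamma_2}(x)$ for $x \in V$. Then $\Sigma\rho=vk-2|E(\Gamma_1)|$ is divisible by $3\lambda$.

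Let $\varepsilon:=2$ if $\lambda$ is odd, and $\varepsilon:=1$ otherwise. Every neighbourhood in $\Gamma_2$ induces a $\lambda$-regular graph, so $\varepsilon$ divides all degrees. By (\ref{eq2}), it also divides $k$, and hence all values of $\rho$.

Choose $f(x) \equiv \rho(x) \pmod{2\lambda}$ with $4\lambda \leq f(x)<6\lambda$. Then $\Sigma f \equiv \Sigma\rho \equiv \frac13\Sigma\rho \pmod{2\lambda}$. After increasing fewer than $\lambda$ values of $f$ by $2\lambda$, we have
\begin{equation} \label{eq5}
f \equiv \rho \pmod{2\lambda}, \qquad 4\lambda \leq f<8\lambda, \qquad \Sigma f \equiv \tfrac13\Sigma\rho \pmod{2\lambda^2}.
\end{equation}
In particular, $f/\varepsilon$ is an integer function whose sum is divisible by $\lambda$.

By $(\ast)$, we can number the cells $X_1,\ldots,X_M$ so that no edge of $\Gamma_2$ joins consecutive cells. Write $f/\varepsilon=f_1+\cdots+f_M$ as follows. For $i=1,\ldots,M$ in turn, let $f_i$ be what is left of $f/\varepsilon$ on $X_i$, together with an amount smaller than $\lambda$ taken from one vertex of $X_{i+1}$, chosen so that $\lambda \mid \Sigma f_i$. For $i=M$, nothing needs to be taken. Lemma \ref{binary}$(ii)$ applies to each $f_i$ with $R=8\lambda/\varepsilon$. Hence
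\[ f=\sum_j w_j1_{S_j}, \]
where $\varepsilon \mid w_j$, each $S_j$ is an independent set of size $\lambda$ inside some $X_i \cup X_{i+1}$, and each vertex lies in $O(L)$ of the sets $S_j$.

For each $j$, attach a cone with $S=S_j$ and $Z=\emptyset$ whose size $y_j$ satisfies $y_j \equiv w_j \pmod{2\lambda}$ and $50\lambda \leq y_j<52\lambda$. This is possible since $\lambda y_j$ is even. The new vertices have degree $2\lambda$, and the degree of $x \in V$ increases by a number that is $O(\lambda L)$ and congruent to $f(x)$ modulo $2\lambda$.

The $O(Lv/M)$ new vertices that come from $f_i$ can be split into $O(L)$ packets, and these are adjacent only to each other and to $X_i$ and $X_{i+1}$. So Lemma \ref{identify} applies again, and it gives a good graph $\Gamma_3$ on $C \cup V$. The degree of each $x \in V$ in $\Gamma_3$ is congruent to $k$ modulo $2\lambda$, and it is $O(\lambda L^2)=o(k)$. Finally, Lemma \ref{cone}$(ii)$ and (\ref{eq5}) give
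\[ 2\lambda\,\Sigma J=\Sigma\rho-3\lambda\sum_j y_j \equiv \Sigma\rho-3\lambda\sum_j w_j=\Sigma\rho-3\,\Sigma f \equiv 0 \pmod{6\lambda^2}. \qedhere \]
\end{proof}

We will supply the missing degrees by putting each $x \in V$ into $J(x)$ copies of $K_{\lambda,\lambda,\lambda}$. We use Behrend's theorem \cite{Beh} in the following form. There is an absolute constant $\beta$ such that, for every $n \geq 2$, the interval $[1,n\exp(\beta\sqrt{\log n})]$ contains $n$ integers among which $d_1+d_2=2d_3$ holds only if $d_1=d_2=d_3$.

\begin{proof}[Proof of Theorem \ref{main}]
Call two distinct cells {\em close} if they clash or are at distance at most 2 in the quotient graph of $\Gamma_3$. A cell is close to $O(L^4+M/Q)=o(M)$ cells. By $(\ast)$, we can order the cells cyclically so that close cells are at cyclic distance more than 10.

Write $\Sigma J=3\lambda N$ and $D:=\max J$, and let $b$ be the largest multiple of 6 with $bD \leq 3N$. Then $D \sim k/(2\lambda) \to \infty$, $b \sim v/\lambda$ and $b/D \sim 2s/e$. Moreover, $N':=N-bD/3$ satisfies $0 \leq N'<2D<b/6$.

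Put $a:=\lceil 2b/M \rceil$. By (\ref{eq4}), the interval $[a,1.1a]$ contains more than $(2D+1)s^{1/2}$ integers congruent to 2 modulo 6. If $\gamma$ is small enough, (\ref{eq4}) also gives $\exp(\beta\sqrt{\log(2D+1)}) \leq s^{1/2}$. So by Behrend's theorem, we can choose $2D+1$ of these integers that contain no nontrivial three-term progression. We call them {\em differences}.

Consider the following triples $\{i,i+d,i+2d\}$ in $\mathbb{Z}_b$:
\begin{itemize}
\item for $D$ of the differences $d$, those with $i \equiv 0 \pmod 6$;
\item for $D$ other differences, those with $i \equiv 1 \pmod 6$;
\item for the last difference, $N'$ of those with $i \equiv 0 \pmod 6$.
\end{itemize}
Triples with the same difference are disjoint and lie in one parity class, and in the first two cases they cover that class. So there are $N$ triples, and each $i \in \mathbb{Z}_b$ lies in $D_i \in \{D,D+1\}$ of them.

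Take a circle with $3\lambda N$ positions. List the vertices of $V$ around it, cell by cell in the chosen cyclic order, giving each vertex $x$ a run of $J(x)$ consecutive positions. Cut the circle into consecutive arcs $I_i$, $i \in \mathbb{Z}_b$, where $I_i$ has $\lambda D_i$ positions. Each vertex meets at most two arcs, and these are consecutive.

Apply Lemma \ref{binary}$(i)$ to the function that counts the positions of a vertex in $I_i$. This splits $I_i$ into $D_i$ sets of $\lambda$ distinct vertices, and we assign one of these sets to each triple containing $i$. For every triple, form the complete tripartite graph on its three sets, which are disjoint because their arcs are far apart. We call these graphs {\em blocks}. Each $x \in V$ lies in exactly $J(x)$ blocks. Blocks with the same difference are vertex-disjoint, since no two of their arcs are equal or consecutive.

\medskip We claim that the blocks are edge-disjoint, and that every triangle in their union lies in one block. Choose $\iota(x) \in \mathbb{Z}_b$ such that $x$ meets no arcs other than $I_{\iota(x)}$ and $I_{\iota(x)+1}$. If $xy$ is an edge of a block with difference $d$, then
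\[ \iota(y)-\iota(x)=\eta d+\delta \quad \text{with } \eta \in \{\pm1,\pm2\} \text{ and } |\delta| \leq 1. \]
All differences lie in $[a,1.1a]$ and are congruent modulo 6, while $a \to \infty$ and $a=o(b)$. So the edge $xy$ determines $d$, and hence its block.

Summing over the edges of a triangle gives $|\eta_1d_1+\eta_2d_2+\eta_3d_3| \leq 3$. This forces $\eta_1+\eta_2+\eta_3=0$, so after renumbering we have $|d_1+d_2-2d_3| \leq 3$. The left-hand side is divisible by 6, and so $d_1=d_2=d_3$. The three edges therefore lie in the same block, which proves the claim.

\medskip Let $\Gamma$ be the union of $\Gamma_3$ and all blocks. Each arc has $(1+o(1))\lambda D$ positions, and each cell has $(1+o(1))\lambda Db/M$ positions. So the ends of a block edge lie between $2-o(1)$ and $4.4+o(1)$ cell lengths apart, and their cells are at cyclic distance between 1 and 5. These cells are not close. Hence the ends of a block edge are nonadjacent in $\Gamma_3$ and have no common neighbour in $\Gamma_3$, either in $V$ or in $C$. The ends of a path of two block edges lie in cells at cyclic distance at most 10, so they too are nonadjacent in $\Gamma_3$.

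It follows that every triangle of $\Gamma$ lies in $\Gamma_3$ or in a single block. So every edge of $\Gamma$ lies in exactly $\lambda$ triangles. The graph $\Gamma$ has $v$ vertices, all of degree $k$, and $C$ is a regular clique of size $s$ and nexus $e$.

The quotient graph of $\Gamma$ still has maximum degree $O(L^2)$. So there are two cells that do not clash and are at distance at least 3 in it. Two vertices chosen from these cells are at distance at least 3 in $\Gamma$. Since every vertex has a neighbour in $C$, the diameter of $\Gamma$ is exactly 3. In particular, $\Gamma$ is neither complete nor strongly regular.
\end{proof}

\section{Discussion of the range of the parameters} \label{sec6}

We first justify the bound $v \geq s^2/e^2$ for a Neumaier graph with regular clique $C$. If $e \geq 2$, then (\ref{eq1}) gives $\lambda-s+2 \geq 1$, and so $v-s \geq s(s-1)/e^2$. If $e=1$, then (\ref{eq1}) shows that the parameters have the form
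\begin{equation} \label{eq6}
(sn,\,n+s-2,\,s-2;\,1,\,s).
\end{equation}
The ends of an edge that leaves $C$ at $c$ have $s-2$ common neighbours, all outside $C$. So $c$ has $n-1 \geq s-1$ neighbours outside $C$, and $v \geq s^2$.

\begin{proof}[Proof of Corollary \ref{cor}]
We count the admissible tuples (\ref{eq6}) with $3 \leq s \leq n$ and $sn \leq x$. Every $n \equiv 1 \pmod 6$ is admissible, so there are $\Omega(x\log x)$ of them.

If Theorem \ref{main} does not apply to such a tuple, then $\log s=O(\sqrt{\log x})$ or $n<s(\log x)^K$. Each $s$ allows at most $x/s$ values of $n$, so the first case gives $O(x\sqrt{\log x})$ tuples. The second case gives at most
\[ \sum_{s \leq \sqrt{x}} \min\{x/s,\ s(\log x)^K\}=O(x\log\log x) \]
tuples, as one sees by splitting the sum at $s=\sqrt{x}\,(\log x)^{-K/2}$.
\end{proof}

Let $\mathrm{rs}(v)$ be the largest number of triangles in a graph on $v$ vertices in which every edge lies in exactly one triangle. Ruzsa and Szemer\'edi \cite{RS} proved that $\mathrm{rs}(v)=o(v^2)$, and derived $\mathrm{rs}(v) \geq v^2\exp(-O(\sqrt{\log v}))$ from Behrend's theorem. As far as we know, later improvements of this lower bound, such as those following from \cite{ER}, have not changed the order of the exponent.

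\begin{proposition} \label{upper}
If there is a Neumaier graph with parameters $(v,k,\lambda;1,s)$ and $s \geq 3$, then $\mathrm{rs}(v) \geq v^2/(54s^2)$. Consequently, for each $s \geq 3$ there are only finitely many Neumaier graphs with nexus $1$ and clique size $s$.
\end{proposition}
\begin{proof}
Call two triangles {\em near} if some triangle shares an edge with both. A triangle is near to at most $1+3(\lambda-1)+9(\lambda-1)^2 \leq 9\lambda^2$ triangles, itself included. From the $vk\lambda/6$ triangles, we can therefore choose greedily at least $vk/(54\lambda)$ of which no two are near. They are edge-disjoint, and their union contains no other triangle. By (\ref{eq6}), we have $k \geq v/s$ and $\lambda \leq s$, which gives the inequality. The second claim follows from $\mathrm{rs}(v)=o(v^2)$.
\end{proof}

So for $e=1$, Theorem \ref{main} is false without an upper limit on $v$. Moreover, a sequence of Neumaier graphs with nexus 1, $s \geq 3$ and $\log v/(\log s)^2 \to \infty$ would give $\mathrm{rs}(v) \geq v^2\exp(-o(\sqrt{\log v}))$ for infinitely many $v$. Our upper limit for $e=1$ thus cannot be improved, except for the value of $\gamma$, without going beyond the Behrend-type bound.

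\medskip \noindent \textbf{Remark.} For $e \geq 2$, we do not know whether an upper limit is needed. In our proof, it comes from the $O(\log\lambda)$ cones required by Lemma \ref{binary}. Theorem \ref{main} also leaves open the small parameter sets of \cite{ACDKZ,ADZ}, the case where $e$ grows with $s$, and the orders $v$ below $s^2(\log s)^K$.

\begin{thebibliography}{99}

\bibitem{ACDKV} A. Abiad, W. Castryck, M. De Boeck, A. P. Khramova and T. van Veluw. A unified framework for existing and new constructions of Neumaier graphs. arXiv:2610.01273.

\bibitem{ACDKZ} A. Abiad, W. Castryck, M. De Boeck, J. H. Koolen and S. Zeijlemaker. An infinite class of Neumaier graphs and non-existence results. {\em J. Combin. Theory Ser. A} 193 (2023), 105684.

\bibitem{ADZ} A. Abiad, M. De Boeck and S. Zeijlemaker. On the existence of small strictly Neumaier graphs. arXiv:2308.15406.

\bibitem{ADDK} A. Abiad, B. De Bruyn, J. D'haeseleer and J. H. Koolen. Neumaier graphs with few eigenvalues. {\em Des. Codes Cryptogr.} 90 (2022), 2003--2019.

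\bibitem{Beh} F. A. Behrend. On sets of integers which contain no three terms in arithmetical progression. {\em Proc. Nat. Acad. Sci. U.S.A.} 32 (1946), 331--332.

\bibitem{Ben} V. E. Bene\v{s}. {\em Mathematical Theory of Connecting Networks and Telephone Traffic}. Academic Press, 1965.

\bibitem{DEGK} B. De Bruyn, R. J. Evans, S. Goryainov and J. Koolen. A family of Neumaier graphs containing examples with exactly five eigenvalues. arXiv preprint, March 2026.

\bibitem{ER} C. Elsholtz and A. Roth. A tower of reducible sets and new lower bounds for three-term progression-free sets in $\mathbb{F}_p^n$ and in the integers. arXiv:2611.40206.

\bibitem{EGKM} R. J. Evans, S. Goryainov, E. V. Konstantinova and A. D. Mednykh. A general construction of strictly Neumaier graphs and a related switching. {\em Discrete Math.} 346 (2023), 113384.

\bibitem{EGP} R. J. Evans, S. Goryainov and D. Panasenko. The smallest strictly Neumaier graph and its generalisations. {\em Electron. J. Combin.} 26 (2019), Paper 2.29.

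\bibitem{EGRZ} R. J. Evans, S. Goryainov, G. Ryabov and D. Zhao. On Neumaier Cayley graphs. arXiv:2602.05412.

\bibitem{GK1} G. R. W. Greaves and J. H. Koolen. Edge-regular graphs with regular cliques. {\em European J. Combin.} 71 (2018), 194--201.

\bibitem{GK2} G. R. W. Greaves and J. H. Koolen. Another construction of edge-regular graphs with regular cliques. {\em Discrete Math.} 342 (2019), 2818--2820.

\bibitem{GT1} G. Greaves and Z. K. Tan. Neumaier graphs from cyclotomy with small coherent rank. arXiv:2504.12026.

\bibitem{GT2} G. Greaves and Z. K. Tan. Neumaier graphs of coherent rank five. arXiv:2609.02218.

\bibitem{Ho} W. Hoeffding. Probability inequalities for sums of bounded random variables. {\em J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{McN} R. McNaughton. Scheduling with deadlines and loss functions. {\em Management Sci.} 6 (1959), 1--12.

\bibitem{Ne} A. Neumaier. Regular cliques in graphs and special $1\frac12$-designs. In {\em Finite Geometries and Designs}, London Math. Soc. Lecture Note Ser. 49, Cambridge University Press, 1981, 244--259.

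\bibitem{PT} S. E. Payne and J. A. Thas. {\em Finite Generalized Quadrangles}. Second edition, European Mathematical Society, 2009.

\bibitem{RS} I. Z. Ruzsa and E. Szemer\'edi. Triple systems with no six points carrying three triangles. In {\em Combinatorics (Keszthely, 1976)}, Colloq. Math. Soc. J\'anos Bolyai 18, North-Holland, 1978, 939--945.

\bibitem{SS} N. Sauer and J. Spencer. Edge disjoint placement of graphs. {\em J. Combin. Theory Ser. B} 25 (1978), 295--302.

\bibitem{Wi} R. M. Wilson. An existence theory for pairwise balanced designs, III: Proof of the existence conjectures. {\em J. Combin. Theory Ser. A} 18 (1975), 71--79.

\end{thebibliography}

\end{document}
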